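\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hp}{\hat p}
\newcommand{\si}{\sigma}
\newcommand{\lad}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mi}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}

\title[Strong subadditivity for sandwiched R\'enyi quasi-entropies]{Strong subadditivity for sandwiched R\'enyi quasi-entropies, with applications to quantum Markovian dynamics}
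\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the strong subadditivity of quantum entropy to the sandwiched R\'enyi quasi-entropy $Q_p$. If $\si_{ABC}$ is a quantum Markov chain and $1<p\le 2$, then every state $\rho_{ABC}$ satisfies
\[
Q_p(\rho_{ABC}\|\si_{ABC})+Q_p(\rho_B\|\si_B)\ge Q_p(\rho_{AB}\|\si_{AB})+Q_p(\rho_{BC}\|\si_{BC})\,.
\]
The limit $p\to1$ is the theorem of Lieb and Ruskai, and the range of $p$ is optimal. The underlying fact is that $\norm{X}_p^p$ is supermodular on the positive cone under any two completely positive contractions acting on different tensor factors. The proof rests on an explicit $L_p$ analog of the Bures metric. We show that this metric is monotone under quantum channels, and that the loss of $Q_p$ under a channel is exactly an integral of squared lengths in it. The inequality extends to injective von Neumann algebras.

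It follows that the $p$-Dirichlet form of every Lindbladian with a full-rank invariant state is convex, and that the metric underlying the transport distance $W_{2,p}$ is monotone under all channels. This answers two questions of Li and Lu. We also characterize the primitive quantum Markov semigroups that are gradient flows of the $p$-divergence, and prove that complete contraction coefficients and complete Beckner constants tensorize without any detailed balance condition.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about entropy decay in open quantum systems comes from strong subadditivity. It makes the entropy production convex, it makes the Bogoliubov--Kubo--Mori metric monotone, and it allows entropy inequalities to pass from single systems to tensor products. The quantum Beckner inequalities of Li and Lu \cite{LL} replace the relative entropy by a noncommutative $L_p$-norm, and for this quantity no counterpart of strong subadditivity has been available with general reference states and channels. The purpose of this work is to prove one, and to draw its consequences for quantum Markov semigroups (QMS).

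\subsection{Classical subadditivity of $\phi$-entropies}
Let $\pi=\pi_1\otimes\pi_2$ be a product probability measure, and let $E_i$ denote integration in the $i$-th variable. If $\phi''>0$ and $1/\phi''$ is concave, then for $f>0$,
\begin{equation}\label{eq:classical}
\pi[\phi(f)]+\phi(\pi[f])\ge\pi[\phi(E_1f)]+\pi[\phi(E_2f)]\,;
\end{equation}
see Lata{\l}a and Oleszkiewicz \cite{LO} and Chafa\"{\i} \cite{Chafai}. The functions $x\log x$ and $x^2$ give the subadditivity of entropy and the Efron--Stein inequality, and the powers $x^p$ with $1<p<2$ interpolate between them. The same condition on $\phi$ makes the entropy production convex, and it underlies the tensorization of Beckner's inequality \cite{Beckner,LO} and of strong data processing inequalities \cite{Raginsky}.

\subsection{Quantum entropy inequalities}
For a state $\rho$ and a full-rank state $\si$, the sandwiched quasi-entropy is
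\begin{equation}\label{def:Q}
Q_p(\rho\|\si):=\tr\big[\big(\si^{\frac{1-p}{2p}}\rho\,\si^{\frac{1-p}{2p}}\big)^p\big]\,.
\end{equation}
It determines the sandwiched R\'enyi divergence $D_p=(p-1)^{-1}\log Q_p$ \cite{MDSFT,WWY} and the quantum $p$-divergence $\mc F_{p,\si}(\rho)=(Q_p(\rho\|\si)-1)/(p(p-1))$ of \cite{LL}. Both tend to the relative entropy $D$ as $p\to1$, and both decrease under channels for $p>1$ \cite{FL,Beigi}.

If $\si_{ABC}$ is a quantum Markov chain, then $\log\si_{ABC}+\log\si_B=\log\si_{AB}+\log\si_{BC}$, and strong subadditivity \cite{LR} takes the form
\begin{equation}\label{eq:ssa}
D(\rho_{ABC}\|\si_{ABC})+D(\rho_B\|\si_B)\ge D(\rho_{AB}\|\si_{AB})+D(\rho_{BC}\|\si_{BC})\,.
\end{equation}
This is how it is used, for instance, in quantum field theory \cite{CTT}. With $D_p$ in place of $D$, the inequality \eqref{eq:ssa} is false even classically \cite{LMW,MRS}. R\'enyi extensions have therefore been sought in other forms, such as Minkowski-type trace inequalities \cite{CL} and new conditional mutual informations \cite{BSW,GBT}.

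The inequality \eqref{eq:classical} suggests using $Q_p$ instead of $D_p$. The closest earlier result is due to Pitrik and Virosztek \cite[Theorem 4]{PV}. Building on the matrix $\phi$-entropies of Chen and Tropp \cite{CT}, they proved the $Q_p$ version of \eqref{eq:ssa} for maximally mixed $\si$. Related monotonicity results for unital channels appear in \cite{HLi,Zhang}, and Beckner inequalities for tracial and GNS-symmetric semigroups are studied in \cite{HLi,LL,GJXZ}. In the tracial setting, one can write $x^p$ as a superposition of the functions $(x+s)\log(x+s)$ and reduce to $p=1$. This requires maps that are unital and trace preserving. The map that a channel induces on a weighted $L_p$ space is in general neither, and it need not intertwine the modular groups. Li and Lu met this obstruction twice \cite[Section 5]{LL}. They left open the convexity and strict positivity of the $p$-Dirichlet form, and the monotonicity of their transport metric for non-tracial $\si$.

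\subsection{Main results}
Let $1<p\le2$. Theorem \ref{thm:main} states that for any two channels $\Phi_1,\Phi_2$ and any product reference $\si=\si_1\otimes\si_2$,
\begin{equation}\label{eq:main}
Q_p(\rho\|\si)+Q_p(\Phi_1\Phi_2\rho\|\Phi_1\Phi_2\si)\ge Q_p(\Phi_1\rho\|\Phi_1\si)+Q_p(\Phi_2\rho\|\Phi_2\si)\,,
\end{equation}
where $\Phi_i$ acts on the $i$-th factor and $\rho$ is an arbitrary bipartite state. In words, the information destroyed by a local channel can only decrease when the other system is processed first. No relation between $\Phi_i$ and $\si_i$ is assumed. We deduce the $Q_p$ version of \eqref{eq:ssa} for all full-rank quantum Markov chains (Theorem \ref{thm:markov}), as well as the Schatten norm inequality
\begin{equation}\label{eq:schatten}
\norm{X}_p^p+\norm{(T\otimes S)X}_p^p\ge\norm{(T\otimes\id)X}_p^p+\norm{(\id\otimes S)X}_p^p\,,\qquad X\ge0\,,
\end{equation}
for all completely positive $L_p$-contractions $T$ and $S$ (Theorem \ref{thm:schatten}). The case $p=2$ is elementary, the limit $p\to1$ gives \eqref{eq:ssa}, and the range of $p$ cannot be enlarged (Remark \ref{rem:sharp}).

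The proof is organized around the kernel
\begin{equation}\label{def:k}
k_p(x,y):=\frac{x^p+y^p}{x^2-2\cos(\pi/p)\,xy+y^2}\,,\qquad x,y>0\,,
\end{equation}
which is the Bures kernel $1/(x+y)$ at $p=1$ and the constant $1$ at $p=2$. Theorem \ref{thm:metric} shows that $k_p$ defines a metric that is monotone under all channels. We prove this by Epstein's method of Herglotz functions \cite{Epstein}; the new point is a cancellation between two resolvent integrals that fixes the sign of the imaginary part. Theorem \ref{thm:loss} expresses the loss of $Q_p$ under a channel exactly, as an integral of squared $k_p$-lengths of vectors that depend \emph{linearly} on $\rho$. A channel on a second system acts on these vectors and shortens them, which gives \eqref{eq:main}. At $p=1$, the two steps correspond to the resolvent approach to monotone metrics and relative entropy of Petz \cite{Petz} and Lesniewski and Ruskai \cite{LesR}. A different exact formula for the loss of relative entropy was recently given by Yang \cite{Yang}.

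In Section \ref{sec:qms}, we answer both questions of \cite{LL} (Proposition \ref{prop:ep}, Theorem \ref{thm:positive} and Proposition \ref{prop:mono}). We then characterize the gradient flows of $\mc F_{p,\si}$, obtain Ricci curvature bounds for non-tracial semigroups, and prove tensorization.

\subsection{Layout and notation}
Section \ref{sec:pre} contains preliminaries. The metric is studied in Section \ref{sec:metric}, strong subadditivity is proved in Section \ref{sec:ssa}, and the applications are in Section \ref{sec:qms}. Section \ref{sec:discussion} lists some open questions, and Appendix \ref{app} treats von Neumann algebras.
\begin{enumerate}[\textbullet]
\item Outside Appendix \ref{app}, all Hilbert spaces are finite-dimensional. We write $X>0$ for positive definite operators, $\mc D_+(\mc H)$ for the full-rank states, and $\im A=(A-A^*)/2i$.
\item $\ip{A}{B}=\tr(A^*B)$, and $\Phi^\dag$ is the adjoint of $\Phi$ for this inner product. $L_A$ and $R_A$ are left and right multiplication by $A$, and $\Gamma_\si^s(A)=\si^{s/2}A\si^{s/2}$.
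\item For $X,Y>0$, possibly on different spaces, $f(Y,X)$ means the operator $f(L_Y,R_X)$.
\item A channel is a completely positive trace preserving map $\Phi:\mc B(\mc H)\to\mc B(\mc K)$. We shrink $\mc K$ to the support of $\Phi(\mi)$, so that $\Phi(\si)>0$ whenever $\si>0$.
\item For $p>1$, we set $\hp=p/(p-1)$ and $\psi=\pi/p$. Complex powers are principal.
\end{enumerate}

\section{Preliminaries}\label{sec:pre}

\subsection{Channels as maps on $L_p$}
We use \eqref{def:Q} for all $\rho\ge0$ and $\si>0$, normalized or not. Thus $Q_p(\rho\|\si)=\tr X^p$ with $X=\Gamma_\si^{-1/\hp}(\rho)$. To a channel $\Phi$ and $\si>0$, we associate the completely positive map
\begin{equation}\label{def:T}
T_{\Phi,\si}:=\Gamma_{\Phi(\si)}^{-1/\hp}\circ\Phi\circ\Gamma_\si^{1/\hp}\,,\qquad\text{so that}\quad Q_p(\Phi\rho\|\Phi\si)=\tr\big[(T_{\Phi,\si}X)^p\big]\,.
\end{equation}
This construction respects tensor products, and $T_{\id,\si}=\id$. With $u=\si^{1/p}$ and $v=\Phi(\si)^{1/p}$, the map $T=T_{\Phi,\si}$ satisfies
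\begin{equation}\label{eq:uv}
T(u)=v\,,\qquad T^\dag(v^{p-1})=u^{p-1}\,,
\end{equation}
the second identity being $\Phi^\dag(\mi)=\mi$. Conversely, if a completely positive $T$ satisfies \eqref{eq:uv} for some $u,v>0$, then $\Phi=\Gamma_v^{p-1}\circ T\circ\Gamma_u^{1-p}$ is a channel with $\Phi(u^p)=v^p$, and $T=T_{\Phi,u^p}$.

\subsection{Operators with positive imaginary part}
If $\im A>0$, then the spectrum of $A$ lies in the open upper half-plane, and $\im A^{-1}=-A^{-1}(\im A)(A^{-1})^*<0$. We define the closed sector
\[
\Sigma:=\{te^{i\theta}\,;\ t\ge0\,,\ 0\le\theta\le\psi\}\,.
\]
The following is a standard property of fractional powers \cite{Kato,Epstein}.

\begin{lemma}\label{lem:sector}
If $\im\rho>0$ and $\im\si>0$, then $\im(\rho+w\si^{1/\hp})>0$ for all $w\in\Sigma$.
\end{lemma}

\begin{proof}
Let $\theta=1/\hp\in(0,1)$. Since $\im[\si(\si+s)^{-1}]=-s\im(\si+s)^{-1}>0$ for $s>0$, the formula $\si^\theta=\frac{\sin\pi\theta}{\pi}\int_0^\infty s^{\theta-1}\si(\si+s)^{-1}ds$ gives $\im\si^\theta>0$. The same applies to $-\si^*$, and $(-\si^*)^\theta=e^{i\pi\theta}(\si^\theta)^*$. Taking adjoints and using $\pi-\pi\theta=\psi$, we obtain $\im(e^{i\psi}\si^\theta)>0$. As $\psi<\pi$, every $w\in\Sigma$ is a nonnegative combination of $1$ and $e^{i\psi}$.
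\end{proof}

\section{An $L_p$ analog of the Bures metric}\label{sec:metric}

The kernel \eqref{def:k} can be written as $k_p(x,y)=(x^p+y^p)/|x-e^{i\psi}y|^2$. It is positive and homogeneous of degree $p-2$. For $\rho,\si>0$ and any $A\in\mc B(\mc H)$, we define
\begin{equation}\label{def:g}
g_p(A;\rho,\si):=\ip{Z}{k_p(X,X)Z}\,,\qquad Z=\Gamma_\si^{-1/\hp}(A)\,,\quad X=\Gamma_\si^{-1/\hp}(\rho)\,.
\end{equation}

\subsection{Convexity and monotonicity}

\begin{theorem}\label{thm:metric}
Let $1<p\le2$. Then $g_p$ is jointly convex in $(A,\rho,\si)$, and for every channel $\Phi$,
\begin{equation}\label{eq:gmono}
g_p(\Phi A;\Phi\rho,\Phi\si)\le g_p(A;\rho,\si)\,.
\end{equation}
\end{theorem}

By continuity in $p$, we may assume $1<p<2$. The proof needs an analytic continuation of $g_p$. Let $\mc U$ be the set of pairs of operators $(\rho,\si)$ such that $\si$ has no spectrum in $(-\infty,0]$ and
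\[
G(w):=(\rho+w\si^{1/\hp})^{-1}
\]
exists for all $w\in\Sigma$. For such a pair, the operators $(\rho+w\si^{1/\hp})/(1+|w|)$, $w\in\Sigma$, lie in a compact set of invertible operators. Hence $\mc U$ is open, and $\norm{G(w)}\le C/(1+|w|)$ locally uniformly on $\mc U$. The set $\mc U$ contains all pairs with $\rho,\si>0$ and, by Lemma \ref{lem:sector}, all pairs with $\im\rho,\im\si>0$. Writing $G_0=G(t)$ and $G_1=G(te^{i\psi})$, we define
\begin{equation}\label{def:K}
\mathsf K(\rho,\si):=ic_p\int_0^\infty t^{p-1}\big(L_{G_0}R_{G_1}+L_{G_1}R_{G_0}\big)\,dt\,,\qquad c_p:=\frac{\sin((p-1)\pi)}{2\pi\sin\psi}>0\,.
\end{equation}
The integral converges because $p<2$, and $\mathsf K$ is holomorphic on $\mc U$.

\begin{lemma}\label{lem:K}
Let $1<p<2$.
\begin{enumerate}[1.]
\item If $\rho,\si>0$, then $\ip{A}{\mathsf K(\rho,\si)A}=g_p(A;\rho,\si)$ for all $A$.
\item If $\im\rho>0$ and $\im\si>0$, then $\im\mathsf K(\rho,\si)\le0$ as an operator on $\mc B(\mc H)$.
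\end{enumerate}
\end{lemma}

\begin{proof}
For the first statement, we have $G(w)=\Gamma_\si^{-1/\hp}((X+w)^{-1})$, so it suffices to show that $ic_p(J(x,y)+J(y,x))=k_p(x,y)$ for $x,y>0$, where
\[
J(x,y):=\int_0^\infty\frac{t^{p-1}\,dt}{(x+t)(y+te^{i\psi})}\,.
\]
With $C=\pi/\sin((p-1)\pi)$, recall that $\int_0^\infty\frac{t^{p-1}dt}{(t+a)(t+b)}=C\frac{a^{p-1}-b^{p-1}}{a-b}$ for distinct $a,b\notin(-\infty,0]$. Since $(e^{-i\psi}y)^{p-1}=-e^{i\psi}y^{p-1}$, this gives
\[
J(x,y)=C\,\frac{e^{-i\psi}x^{p-1}+y^{p-1}}{x-e^{-i\psi}y}\,.
\]
It follows that $J(y,x)=-\overline{J(x,y)}$ and $\im J(x,y)=-C\sin\psi\,k_p(x,y)$, which proves the claim.

For the second statement, consider the function
\[
w\mapsto w^{p-1}L_{G(w)}R_{G(\bar we^{i\psi})^*}\,.
\]
The reflection $w\mapsto\bar we^{i\psi}$ preserves $\Sigma$ and exchanges its two boundary rays. Hence this function is continuous on $\Sigma$, holomorphic in the interior, and $O(|w|^{p-3})$ at infinity. By Cauchy's theorem, its integrals along the two rays agree. On the ray $w=te^{i\psi}$, we have $w^{p-1}dw=-t^{p-1}dt$, because $p\psi=\pi$. Therefore
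\begin{equation}\label{eq:cancel}
\int_0^\infty t^{p-1}\big(L_{G_0}R_{G_1^*}+L_{G_1}R_{G_0^*}\big)\,dt=0\,.
\end{equation}
Subtracting $ic_p$ times \eqref{eq:cancel} from \eqref{def:K}, we find
\[
\mathsf K=-2c_p\int_0^\infty t^{p-1}\big(L_{G_0}R_{\im G_1}+L_{G_1}R_{\im G_0}\big)\,dt\,,
\]
and consequently
\[
\im\mathsf K=-2c_p\int_0^\infty t^{p-1}\big(L_{\im G_0}R_{\im G_1}+L_{\im G_1}R_{\im G_0}\big)\,dt\,.
\]
By Lemma \ref{lem:sector}, both $\im G_0$ and $\im G_1$ are negative, so the integrand is a positive operator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
Fix $\rho,\si>0$ and self-adjoint $\rho',\si'$, and set
\[
h(x):=\mathsf K(\rho+x\rho',\si+x\si')\,,\qquad f(z):=\mathsf K(z\rho+\rho',z\si+\si')\,.
\]
For $r$ large, $h$ is holomorphic on $|x|<1/r$ and self-adjoint for real $x$ there. The function $f$ is holomorphic on the upper half-plane and near $(r,\infty)$, and $\im f(z)\le0$ for $\im z>0$ by Lemma \ref{lem:K}. By \eqref{def:g}, $\mathsf K$ is homogeneous of degree $\frac{p-2}{p}-\frac2{\hp}=-1$ on positive pairs. Thus $f(z)=z^{-1}h(1/z)$ for real $z>r$, and so also for $|z|>r$ with $\im z>0$. It follows that $f$ extends by reflection to $\C\setminus[-r,r]$ and vanishes at infinity. By Nevanlinna's representation theorem, there is a positive operator-valued measure $\nu$ on $[-r,r]$ such that
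\[
f(z)=\int\frac{d\nu(s)}{z-s}\,,\qquad\text{that is,}\qquad h(x)=\int\frac{d\nu(s)}{1-sx}\,.
\]
Writing $A+xA'=(1-sx)A+x(A'+sA)$, we obtain
\[
\frac{d^2}{dx^2}\Big|_{x=0}g_p(A+xA';\rho+x\rho',\si+x\si')=2\int\ip{A'+sA}{d\nu(s)(A'+sA)}\ge0\,.
\]
This proves the joint convexity.

Monotonicity now follows by the usual averaging argument. The function $g_p$ is invariant under simultaneous unitary conjugation. For any full-rank state $\omega$ with eigenvalues $\omega_j$, the homogeneity of $k_p$ gives
\[
g_p(A\otimes\omega;\rho\otimes\omega,\si\otimes\omega)=\sum_j\omega_j^{2/p}\omega_j^{(p-2)/p}\,g_p(A;\rho,\si)=g_p(A;\rho,\si)\,.
\]
By Stinespring's theorem, $\Phi=\Phi_{\omega_0}$ for a pure state $\omega_0$, where $\Phi_\omega(A):=\tr_E[U(A\otimes\omega)U^*]$ and $U$ is unitary. Averaging $U(A\otimes\omega)U^*$ over unitary conjugations on $E$ yields $\Phi_\omega(A)\otimes\mi_E/\dim E$. Convexity and the two invariances therefore give \eqref{eq:gmono} for $\Phi_\omega$ when $\omega>0$. We conclude by letting $\omega\to\omega_0$.
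\end{proof}

We will use the theorem in the following form, where $\id$ denotes the identity on operators between the first tensor factors.

\begin{corollary}\label{cor:block}
Let $1<p\le2$ and $\tilde S=\id\otimes T_{\Phi,\si}$, where $\si>0$ acts on $\mc H$. For $X>0$ on $\mc H_1\otimes\mc H$, $Y>0$ on $\mc K_1\otimes\mc H$, and $Z:\mc H_1\otimes\mc H\to\mc K_1\otimes\mc H$, we have
\begin{equation}\label{eq:block}
\ip{\tilde SZ}{k_p(\tilde SY,\tilde SX)\tilde SZ}\le\ip{Z}{k_p(Y,X)Z}\,.
\end{equation}
\end{corollary}

\begin{proof}
Apply \eqref{eq:gmono} on $(\mc K_1\oplus\mc H_1)\otimes\mc H$, with the channel $\id\otimes\Phi$ and the reference $\mi\otimes\si$. In \eqref{def:g}, take the base point $Y\oplus X$ and the vector whose only nonzero block is $Z$.
\end{proof}

\subsection{An exact formula for the loss}
In this subsection, $p>1$ is arbitrary. For $s,s'>0$ and $\lad\ge0$, we define
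\[
a_\lad(s):=\frac{s^{p-1}}{\lad^p+s^p}\,,\qquad W_1(s,s'):=\frac{s^{p-1}-s'^{p-1}}{s^p-s'^p}\,,\qquad W_2(s,s'):=\frac{(ss')^{p-1}(s-s')}{s^p-s'^p}\,.
\]
The functions $W_1$ and $W_2$ are homogeneous of degrees $-1$ and $p-1$. They extend continuously to the diagonal, with $W_1(s,s)=\frac{p-1}{ps}$ and $W_2(s,s)=\frac{s^{p-1}}{p}$.

\begin{lemma}\label{lem:scalar}
For $r,s,s'>0$,
\begin{equation}\label{eq:scalar}
\frac{p\sin\psi}{\pi}\int_0^\infty k_p(r,\lad)(r-s)(r-s')a_\lad(s)a_\lad(s')\,d\lad=r^pW_1(s,s')+W_2(s,s')-r^{p-1}\,.
\end{equation}
\end{lemma}

\begin{proof}
By continuity, we may take $r,s,s'$ distinct. We have
\[
k_p(r,\lad)=\frac{r^p+\lad^p}{2ir\sin\psi}\Big(\frac1{\lad-re^{i\psi}}-\frac1{\lad-re^{-i\psi}}\Big)\,.
\]
Substitute $\mu=\lad e^{-i\psi}$ in the first term and $\mu=\lad e^{i\psi}$ in the second, so that $\mu^p=-\lad^p$ in both. Then
\[
I:=\int_0^\infty\frac{k_p(r,\lad)\,d\lad}{(\lad^p+s^p)(\lad^p+s'^p)}=\frac1{2ir\sin\psi}\oint\frac{(r^p-\mu^p)\,d\mu}{(\mu-r)(s^p-\mu^p)(s'^p-\mu^p)}\,,
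\]
where the contour is the positively oriented boundary of $\{|\arg\mu|<\psi\}$. The integrand is $O(|\mu|^{-p-1})$ at infinity, and its only poles in the sector are $s$ and $s'$. Hence
\[
I=\frac{\pi}{pr\sin\psi}\cdot\frac1{s'^p-s^p}\Big(\frac{r^p-s^p}{s^{p-1}(r-s)}-\frac{r^p-s'^p}{s'^{p-1}(r-s')}\Big)\,.
\]
The left-hand side of \eqref{eq:scalar} therefore equals
\[
\frac{s'^{p-1}(r^p-s^p)(r-s')-s^{p-1}(r^p-s'^p)(r-s)}{r(s'^p-s^p)}\,.
\]
The numerator expands to $r^{p+1}(s'^{p-1}-s^{p-1})-r^p(s'^p-s^p)+r(ss')^{p-1}(s'-s)$, which gives \eqref{eq:scalar}.
\end{proof}

Let $T(X)=\sum_aV_aXV_a^*$ satisfy \eqref{eq:uv} for some $u,v>0$. With $\Delta:=L_vR_u^{-1}$, we set
\begin{equation}\label{def:AB}
A_{a,\lad}:=a_\lad(\Delta)V_a\,,\qquad B_{a,\lad}:=\Delta A_{a,\lad}=vA_{a,\lad}u^{-1}\,.
\end{equation}
For $X>0$ on the input space and $Y>0$ on the output space, we define
\[
\mc B_T(X,Y):=\tr X^p+(p-1)\tr Y^p-p\tr[Y^{p-1}T(X)]\,.
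\]
For $T=\id$, this is the Bregman divergence of $\tr X^p$. For $Y=TX$, it is the loss $\tr X^p-\tr(TX)^p$.

\begin{theorem}\label{thm:loss}
For $p>1$ and $X,Y>0$,
\begin{equation}\label{eq:loss}
\mc B_T(X,Y)=\frac{p^2\sin\psi}{\pi}\sum_a\int_0^\infty\ip{Z_{a,\lad}}{k_p(Y,\lad X)Z_{a,\lad}}\,d\lad\,,\qquad Z_{a,\lad}:=YA_{a,\lad}-B_{a,\lad}X\,.
\end{equation}
\end{theorem}

\begin{proof}
Let $v=\sum_mv_mE_m$ and $u=\sum_nu_nF_n$ be the spectral decompositions. Then $V_a=\sum_sV_{a,s}$, where $V_{a,s}:=\sum_{v_m/u_n=s}E_mV_aF_n$ satisfies $\Delta V_{a,s}=sV_{a,s}$. We denote by superscripts $ij$ the matrix entries in eigenbases of $Y$ and $X$, with eigenvalues $y_i$ and $x_j$. With $r=y_i/x_j$,
\[
Z_{a,\lad}^{ij}=x_j\sum_s(r-s)a_\lad(s)V_{a,s}^{ij}\,,\qquad k_p(y_i,\lad x_j)=x_j^{p-2}k_p(r,\lad)\,.
\]
By Lemma \ref{lem:scalar}, the right-hand side of \eqref{eq:loss} equals
\begin{multline*}
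p\sum_{a,i,j,s,s'}\big(y_i^pW_1(s,s')+x_j^pW_2(s,s')-y_i^{p-1}x_j\big)\overline{V_{a,s}^{ij}}\,V_{a,s'}^{ij}\\
=p\big(\tr[Y^p\Omega_1]+\tr[X^p\Omega_2]-\tr[Y^{p-1}T(X)]\big)\,,
\end{multline*}
where $\Omega_1:=\sum_{a,s,s'}W_1(s,s')V_{a,s'}V_{a,s}^*$ and $\Omega_2:=\sum_{a,s,s'}W_2(s,s')V_{a,s}^*V_{a,s'}$. The homogeneity of $W_1,W_2$ and the relations \eqref{eq:uv} give
\begin{align*}
\Omega_1&=\sum_{m,m',n}W_1\Big(\frac{v_m}{u_n},\frac{v_{m'}}{u_n}\Big)E_{m'}T(F_n)E_m=\sum_{m,m'}W_1(v_m,v_{m'})E_{m'}T(u)E_m=\frac{p-1}p\,\mi\,,\\
\Omega_2&=\sum_{m,n,n'}W_2\Big(\frac{v_m}{u_n},\frac{v_m}{u_{n'}}\Big)F_nT^\dag(E_m)F_{n'}=\sum_{n,n'}W_2\Big(\frac1{u_n},\frac1{u_{n'}}\Big)F_nT^\dag(v^{p-1})F_{n'}=\frac1p\,\mi\,.\qedhere
\end{align*}
\end{proof}

Since $k_p>0$, the choice $Y=TX$ in \eqref{eq:loss} already proves the data processing inequality for $Q_p$ for every $p>1$.

\section{Strong subadditivity}\label{sec:ssa}

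\subsection{The main inequality}

\begin{theorem}\label{thm:main}
Let $1<p\le2$. For $i=1,2$, let $\si_i>0$ act on $\mc H_i$, and let $\Phi_i$ be a channel on $\mc B(\mc H_i)$ with any output space. Then \eqref{eq:main} holds for $\si=\si_1\otimes\si_2$ and every $\rho\ge0$ on $\mc H_1\otimes\mc H_2$.

More generally, let $\tilde T=T_{\Phi_1,\si_1}\otimes\id$ and $\tilde S=\id\otimes T_{\Phi_2,\si_2}$. Then for all $X,Y>0$,
\begin{equation}\label{eq:bregman}
\mc B_{\tilde T}(\tilde SX,\tilde SY)\le\mc B_{\tilde T}(X,Y)\,.
\end{equation}
\end{theorem}

\begin{proof}
Let $u,v,V_a,A_{a,\lad},B_{a,\lad}$ be associated with $T_{\Phi_1,\si_1}$ as in \eqref{eq:uv} and \eqref{def:AB}. Whatever the second tensor factor is, $\tilde T$ satisfies \eqref{eq:uv} with $u\otimes\mi$ and $v\otimes\mi$, and it has Kraus operators $V_a\otimes\mi$. Thus \eqref{eq:loss} applies to both sides of \eqref{eq:bregman}, with
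\[
Z_{a,\lad}(X,Y)=Y(A_{a,\lad}\otimes\mi)-(B_{a,\lad}\otimes\mi)X\,.
\]
The map $\tilde S$ commutes with multiplication by operators of the first factor. Hence
\[
Z_{a,\lad}(\tilde SX,\tilde SY)=\tilde S\,Z_{a,\lad}(X,Y)\,.
\]
Applying Corollary \ref{cor:block} to $(Y,\lad X)$ for each $a$ and $\lad>0$, and integrating, we obtain \eqref{eq:bregman}.

For $\rho>0$, take $X=\Gamma_\si^{-1/\hp}(\rho)$ and $Y=\tilde TX$. Then $\tilde SY=\tilde T\tilde SX$, and \eqref{eq:bregman} reads
\[
\tr(\tilde SX)^p-\tr(\tilde T\tilde SX)^p\le\tr X^p-\tr(\tilde TX)^p\,.
\]
By \eqref{def:T}, this is \eqref{eq:main}. The case $\rho\ge0$ follows by continuity.
\end{proof}

Recall that $\si_{ABC}$ is a quantum Markov chain if $I(A:C|B)_\si=0$. Gibbs states of Hamiltonians $H_{AB}+H_{BC}$ with commuting terms are examples.

\begin{theorem}\label{thm:markov}
Let $1<p\le2$, and let $\si_{ABC}$ be a full-rank quantum Markov chain. Then \eqref{eq:main} holds for every state $\rho_{ABC}$ and all channels $\Phi_1$ on $A$ and $\Phi_2$ on $C$. In particular,
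\begin{equation}\label{eq:markov}
Q_p(\rho_{ABC}\|\si_{ABC})+Q_p(\rho_B\|\si_B)\ge Q_p(\rho_{AB}\|\si_{AB})+Q_p(\rho_{BC}\|\si_{BC})\,.
\end{equation}
\end{theorem}

\begin{proof}
By the structure theorem of \cite{HJPW}, we can write $\mc H_B=\bigoplus_j\mc H_{L_j}\otimes\mc H_{R_j}$ and $\si=\bigoplus_j\si_{AL_j}\otimes\si_{R_jC}$, where the weights are absorbed into the positive definite factors. Set $\mc H_L=\bigoplus_j\mc H_{L_j}$ and $\mc H_R=\bigoplus_j\mc H_{R_j}$, as well as $\si_1=\bigoplus_j\si_{AL_j}$ and $\si_2=\bigoplus_j\si_{R_jC}$. Then $\mc H_B$ is the range of a projection $\Pi$ on $\mc H_L\otimes\mc H_R$. This projection commutes with $\si_1\otimes\si_2$ and compresses it to $\si$. Since the channels act only on $A$ and $C$, the same holds after applying either or both of them, and $\rho$ remains supported in $\Pi$. Hence none of the four terms of \eqref{eq:main} changes if $\si$ is replaced by $\si_1\otimes\si_2$, and Theorem \ref{thm:main} applies. For \eqref{eq:markov}, take both channels to be the trace.
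\end{proof}

Dividing \eqref{eq:markov} by $p(p-1)$ and letting $p\to1$ gives \eqref{eq:ssa}. Theorem \ref{thm:markov} also shows that the difference between the two sides of \eqref{eq:markov} decreases under channels on $A$ or on $C$, as the conditional mutual information does.

\begin{remark}\label{rem:sharp}
The inequality \eqref{eq:main}, written for $\mc F_{p,\si}$, fails for all $p\notin[1,2]$, $p\neq0$, by the classical argument of \cite{LO}. Take two uniform bits, $\Phi_i=\tr$, and the density $f(i,j)=x_j+(-1)^i\ep x_j^{2-p}$ with $x_0+x_1=2$ and $x_0\neq x_1$. At order $\ep^2$, the inequality says $m\ge m^2$ for $m=(x_0^{2-p}+x_1^{2-p})/2$. But $m>1$ by the strict convexity of $x^{2-p}$.
\end{remark}

\subsection{Schatten norms and convexity}
The next result has no reference state in its statement.

\begin{theorem}\label{thm:schatten}
Let $1<p\le2$, and let $T$ and $S$ be completely positive maps between matrix algebras that are contractions for the Schatten $p$-norm. Then \eqref{eq:schatten} holds for all $X\ge0$.
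\end{theorem}

\begin{proof}
Mixing $T$ with a small multiple of $\tr(\cdot)\mi$, we may assume that $T$ and $T^\dag$ send nonzero positive operators to positive definite ones. Let $u\ge0$ maximize $\norm{Tu}_p$ subject to $\norm u_p=1$, and call the maximum $c\in(0,1]$. Set $T_0=T/c$, $v=T_0(u)>0$ and $w=T_0^\dag(v^{p-1})>0$. By H\"older's inequality, $\tr(wX)\le\norm X_p$ for all $X\ge0$, so $\norm w_{\hp}\le1$. As $\tr(wu)=\tr v^p=1$, the equality case of H\"older's inequality gives $w=u^{p-1}$. Thus $u>0$ and $T_0$ satisfies \eqref{eq:uv}, so it has the form \eqref{def:T}. In the same way, $S=c'S_0$.

The difference between the two sides of \eqref{eq:schatten} is affine in each of $c^p$ and $c'^p$. It is nonnegative at $(c,c')=(0,0)$ trivially, at $(1,0)$ and $(0,1)$ by Theorem \ref{thm:loss}, and at $(1,1)$ by Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:convex}
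Let $1<p\le2$.
\begin{enumerate}[1.]
\item For every channel $\Phi$ and $\si>0$, the loss $\rho\mapsto Q_p(\rho\|\si)-Q_p(\Phi\rho\|\Phi\si)$ is convex.
\item For $T$ as in Theorem \ref{thm:schatten} and $X\ge0$ on $\mc H_1\otimes\mc H_2$, we have $\tr_1[X^p]\ge\tr_1[((T\otimes\id)X)^p]$ as operators on $\mc H_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first statement, apply \eqref{eq:main} with $\si_2=\mathrm{diag}(t,1-t)$, $\Phi_2=\tr$ and $\rho=t\rho_0\oplus(1-t)\rho_1$. For the second, apply \eqref{eq:schatten} with $S=(\mi-\ep C)(\cdot)(\mi-\ep C)$, where $C\ge0$ acts on $\mc H_2$. Differentiating at $\ep=0$ gives $\tr[(\mi\otimes C)(X^p-((T\otimes\id)X)^p)]\ge0$.
\end{proof}

\section{Applications to quantum Markovian dynamics}\label{sec:qms}

Let $\mc P_t=e^{t\mc L}$ be a QMS with an invariant state $\si\in\mc D_+(\mc H)$, and write
\[
\mc L^\dag(\rho)=-i[H,\rho]+\sum_a\Big(K_a\rho K_a^*-\frac12\{K_a^*K_a,\rho\}\Big)\,.
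\]
It is primitive if $\mc P_t^\dag(\rho)\to\si$ for every state $\rho$. No detailed balance condition is assumed unless stated. Following \cite{LL}, for $\rho,\si>0$ and $\omega\in\R$ we define $[\rho]_{p,\omega}$ by
\begin{equation}\label{def:rho}
[\rho]_{p,\omega}^{-1}:=\Gamma_\si^{-1/\hp}\circ f_p^{[1]}\big(e^{\omega/2p}X,e^{-\omega/2p}X\big)\circ\Gamma_\si^{-1/\hp}\,,\qquad f_p^{[1]}(x,y):=\frac{x^{p-1}-y^{p-1}}{(p-1)(x-y)}\,,
\end{equation}
where $X=\Gamma_\si^{-1/\hp}(\rho)$. The operator $[\rho]_{p,0}^{-1}$ is the Hessian of $\mc F_{p,\si}$ at $\rho$.

\subsection{Entropy production and gradient flows}
The entropy production is
\[
\mc I_{p,\mc L}(\rho):=-\frac d{dt}\Big|_{t=0}\mc F_{p,\si}(\mc P_t^\dag\rho)\,,\qquad\rho\in\mc D_+(\mc H)\,,
\]
and the $p$-Beckner inequality with constant $\alpha$ reads $4\alpha\mc F_{p,\si}\le\mc I_{p,\mc L}$. The $p$-Dirichlet form of \cite{LL} is
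\[
\mc E_{p,\mc L}(\Gamma_\si^{-1}\rho)=\frac{p^2}4\,\mc I_{p,\hat{\mc L}}(\rho)\,,\qquad\hat{\mc L}^\dag:=\Gamma_\si\mc L\,\Gamma_\si^{-1}\,.
\]
Here $\hat{\mc L}$ is the KMS adjoint of $\mc L$. It is a Lindbladian with invariant state $\si$ and jump operators $\si^{1/2}K_a^*\si^{-1/2}$, and it equals $\mc L$ under KMS detailed balance.

The next result writes $\mc I_{p,\mc L}$ as a sum of squares of twisted commutators. Such formulas were obtained under GNS detailed balance in \cite{CM,LL}, and for $p=2$ under KMS detailed balance in \cite{VW}.

\begin{proposition}\label{prop:ep}
Let $p>1$, and define $A_{a,\lad},B_{a,\lad}$ by \eqref{def:AB} with $u=v=\si^{1/p}$ and $V_a=\si^{-1/2\hp}K_a\si^{1/2\hp}$. For $\rho\in\mc D_+(\mc H)$ and $X=\Gamma_\si^{-1/\hp}(\rho)$,
\begin{equation}\label{eq:ep}
\mc I_{p,\mc L}(\rho)=\frac{\hp\sin\psi}{\pi}\sum_a\int_0^\infty\ip{Z_{a,\lad}}{k_p(X,\lad X)Z_{a,\lad}}\,d\lad\,,\qquad Z_{a,\lad}=XA_{a,\lad}-B_{a,\lad}X\,.
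\end{equation}
This vanishes if and only if $\Gamma_\si^{-1}(\rho)$ commutes with $\si^{it}K_a\si^{-it}$ for all $a$ and $t\in\R$. If $p\le2$, then $\mc I_{p,\mc L}$ and $\mc E_{p,\mc L}$ are convex.
\end{proposition}

\begin{proof}
For small $t>0$, let $\Phi_t$ be the channel with Kraus operators $\sqrt tK_a$ and $K_0=e^{-itH}(\mi-t\sum_aK_a^*K_a)^{1/2}$. Then $\Phi_t=\id+t\mc L^\dag+O(t^2)$ and $\Phi_t\si=\si+O(t^2)$, so
\[
Q_p(\rho\|\si)-Q_p(\Phi_t\rho\|\Phi_t\si)=tp(p-1)\mc I_{p,\mc L}(\rho)+O(t^2)\,.
\]
We evaluate the left-hand side by \eqref{eq:loss}, with $T=T_{\Phi_t,\si}$ and $Y=TX=X+O(t)$. Here $\norm{k_p(Y,\lad X)}\le C(1+\lad)^{p-2}$. Since $V_0=\mi+O(t)$ and $L_uR_u^{-1}\mi=\mi$, the resolvent identity gives $\norm{Z_{0,\lad}}\le Ct/(1+\lad^p)$. So $K_0$ contributes $O(t^2)$. After division by $t$, the other terms converge by dominated convergence, and \eqref{eq:ep} follows.

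The functions $\lad\mapsto a_\lad(s)$ are linearly independent for distinct $s$. Thus all $Z_{a,\lad}$ vanish exactly when $XV_{a,s}=sV_{a,s}X$ for all $a$ and $s$. As $u^{1/2}V_{a,s}u^{-1/2}=s^{1/2}V_{a,s}$, this says that $u^{-1/2}Xu^{-1/2}=\Gamma_\si^{-1}(\rho)$ commutes with every $V_{a,s}$. These operators have the same span as the $\si^{it}K_a\si^{-it}$.

Finally, for $p\le2$, $\mc I_{p,\mc L}$ is a pointwise limit of convex functions by Corollary \ref{cor:convex}, and so is $\mc I_{p,\hat{\mc L}}$.
\end{proof}

Following \cite{LL}, we say that $\mc L$ satisfies the $[\si]_{p,0}$-detailed balance condition (DBC) if it is self-adjoint for the inner product $\ip{\cdot}{[\si]_{p,0}\,\cdot}$.

\begin{theorem}\label{thm:positive}
For $1<p\le2$, the following are equivalent:
\begin{enumerate}[(i)]
\item every self-adjoint operator commuting with all $\si^{it}K_a\si^{-it}$ is a multiple of $\mi$;
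\item $\mc I_{p,\mc L}(\rho)>0$ for all $\rho\in\mc D_+(\mc H)\setminus\{\si\}$;
\item $\mc E_{p,\mc L}(\Gamma_\si^{-1}\rho)>0$ for all $\rho\in\mc D_+(\mc H)\setminus\{\si\}$;
\item the $p$-Beckner inequality holds with some $\alpha>0$.
\end{enumerate}
They hold if $\mc L$ is primitive and satisfies the $[\si]_{p,0}$-DBC.
\end{theorem}

\begin{proof}
Proposition \ref{prop:ep} gives (i)$\iff$(ii). Condition (i) is unchanged when $K_a$ is replaced by $\si^{1/2}K_a^*\si^{-1/2}$, so (i)$\iff$(iii). Clearly (iv) implies (ii).

In \eqref{eq:ep}, $Z_{a,\lad}$ is linear in $X$ and vanishes at $X=u$. Hence, for traceless self-adjoint $A$,
\[
\mc I_{p,\mc L}(\si+A)=q(A)+O(\norm A^3)\,,
\]
where $q$ is a nonnegative quadratic form. By the argument in Proposition \ref{prop:ep}, $q$ is positive definite exactly when (i) holds. In that case, there are $c>0$ and $t\in(0,1)$ such that, by convexity and $\mc I_{p,\mc L}(\si)=0$,
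\[
\mc I_{p,\mc L}(\rho)\ge t^{-1}\mc I_{p,\mc L}(\si+t(\rho-\si))\ge ct\norm{\rho-\si}^2\,,\qquad\rho\in\mc D_+(\mc H)\,.
\]
On the set of states, $\mc F_{p,\si}$ is bounded and vanishes to second order at $\si$. Thus $\mc F_{p,\si}(\rho)\le C\norm{\rho-\si}^2$, and (iv) follows.

For the last statement, expanding the definition of $\mc I_{p,\mc L}$ gives $q(A)=-\ip{A}{[\si]_{p,0}^{-1}\mc L^\dag A}$. Under the $[\si]_{p,0}$-DBC, $\mc L^\dag$ is self-adjoint for $\ip{\cdot}{[\si]_{p,0}^{-1}\,\cdot}$. By primitivity, its eigenvalues on traceless operators are negative. So $q$ is positive definite.
\end{proof}

Li and Lu proved that a primitive QMS that is a gradient flow of $\mc F_{p,\si}$ satisfies the $[\si]_{p,0}$-DBC. Using a criterion of Brooks and Maas \cite{BM}, they proved the converse under the extra hypothesis that the entropy production is strictly positive away from $\si$; see \cite[Section 4.1]{LL}. Theorem \ref{thm:positive} removes this hypothesis.

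\begin{corollary}
Let $1<p\le2$. A primitive QMS is the gradient flow of $\mc F_{p,\si}$ for some Riemannian metric on $\mc D_+(\mc H)$ if and only if its generator satisfies the $[\si]_{p,0}$-DBC.
\end{corollary}

\subsection{Monotonicity of the transport metric}
The following inequality was known for $\omega=0$, $\si$ maximally mixed and $\Phi$ unital \cite{Zhang}. Li and Lu asked whether it holds for channels with GNS detailed balance.

\begin{proposition}\label{prop:mono}
Let $1<p\le2$, $\omega\in\R$ and $\rho,\si>0$. For every channel $\Phi$ and every $A$,
\begin{equation}\label{eq:mono}
\ip{\Phi A}{[\Phi\rho]_{p,\omega}^{-1}\Phi A}\le\ip{A}{[\rho]_{p,\omega}^{-1}A}\,,
\end{equation}
where the reference is $\si$ on the right and $\Phi\si$ on the left.
\end{proposition}

\begin{proof}
In \eqref{eq:scalar}, take $s=1$ and let $s'\to\infty$. Then $(r-s')a_\lad(s')\to-1$ boundedly, $W_1\to0$ and $W_2\to1$. By homogeneity, we obtain
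\[
f_p^{[1]}(x,y)=\frac{\hp\sin\psi}{\pi}\int_0^\infty k_p(x,\lad y)\,\frac{d\lad}{1+\lad^p}\,.
\]
It remains to apply Corollary \ref{cor:block}, with $\mc H_1=\mc K_1=\C$, to the pairs $(e^{\omega/2p}X,\lad e^{-\omega/2p}X)$.
\end{proof}

Now let $\mc P_t$ be primitive with $\si$-GNS detailed balance, and let $\partial_j$ and $\omega_j$ be its derivations and Bohr frequencies \cite{CM}. By \cite[Section 4.3]{LL}, the Ricci curvature bound $\mathrm{Ric}_p(\mc L)\ge\kappa$ for the distance $W_{2,p}$ is equivalent to the gradient estimate
\begin{equation}\label{eq:ge}
\sum_j\ip{\partial_j\mc P_tU}{[\rho]_{p,\omega_j}\partial_j\mc P_tU}\le e^{-2\kappa t}\sum_j\ip{\partial_jU}{[\mc P_t^\dag\rho]_{p,\omega_j}\partial_jU}\,,
\end{equation}
and for $\kappa>0$ it implies the $p$-Beckner inequality with $\alpha\ge\kappa/2$. We can now extend the intertwining criterion of Carlen and Maas \cite{CM} to all $\si$, as proposed in \cite{LL}.

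\begin{corollary}
If $\partial_j\mc P_t=e^{-\kappa_jt}\mc P_t\partial_j$ for all $j$ and $t\ge0$, then $\mathrm{Ric}_p(\mc L)\ge\min_j\kappa_j$ for all $1<p\le2$.
\end{corollary}

\begin{proof}
The inequality \eqref{eq:mono} says that $[\Phi\rho]_{p,\omega}^{-1/2}\Phi[\rho]_{p,\omega}^{1/2}$ is a contraction. So is its adjoint, that is, $\Phi[\rho]_{p,\omega}\Phi^\dag\le[\Phi\rho]_{p,\omega}$. With $\Phi=\mc P_t^\dag$, this gives \eqref{eq:ge} term by term.
\end{proof}

\subsection{Tensorization}
For a channel $\Phi$ and $\si\in\mc D_+(\mc H)$, let $\eta_p(\Phi,\si)$ be the smallest $\eta\ge0$ such that
\[
Q_p((\Phi\otimes\id)\rho\|\Phi\si\otimes\tau)-Q_p(\rho_R\|\tau)\le\eta\big(Q_p(\rho\|\si\otimes\tau)-Q_p(\rho_R\|\tau)\big)
\]
for all systems $R$, all $\tau\in\mc D_+(\mc H_R)$, and all states $\rho$ on $\mc H\otimes\mc H_R$. Contraction coefficients with side information have been studied for the relative entropy in \cite{GR,HGNW}; without side information, they do not tensorize \cite{Cao}. We define the complete Beckner constant $\alpha_p^c(\mc L)$ as the largest $\alpha$ such that $\eta_p(\mc P_t^\dag,\si)\le e^{-4\alpha t}$ for all $t\ge0$. Taking $R$ trivial shows that it is a lower bound for the Beckner constant.

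\begin{proposition}
For $1<p\le2$ and arbitrary channels,
\[
\eta_p(\Phi_1\otimes\Phi_2,\si_1\otimes\si_2)=\max_i\eta_p(\Phi_i,\si_i)\,.
\]
Consequently, $\alpha_p^c(\mc L_1\otimes\id+\id\otimes\mc L_2)=\min_i\alpha_p^c(\mc L_i)$ for any two Lindbladians with full-rank invariant states.
\end{proposition}

\begin{proof}
Let $\eta_i=\eta_p(\Phi_i,\si_i)$. We label each quasi-entropy by the systems that are kept, with primes for channel outputs. Using $2'R$ as the side information and then Theorem \ref{thm:main} for the channels $\tr_1$ and $\Phi_2\otimes\id_R$, we have
\[
Q_{1'2'R}-Q_{2'R}\le\eta_1(Q_{12'R}-Q_{2'R})\le\eta_1(Q_{12R}-Q_{2R})\,.
\]
Moreover, $Q_{2'R}-Q_R\le\eta_2(Q_{2R}-Q_R)$. All the differences are nonnegative, so adding the two estimates gives the upper bound. The lower bound follows by testing on $\rho_{1R}\otimes\si_2$ and $\si_1\otimes\rho_{2R}$.
\end{proof}

\section{Conclusions and discussion}\label{sec:discussion}

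We have shown that strong subadditivity is the endpoint of a family of inequalities for noncommutative $L_p$-norms, valid for $1<p\le2$ and for arbitrary local channels. Through it, convexity of the entropy production, monotonicity of the metric and tensorization carry over from the relative entropy to the $p$-divergences, with no symmetry assumption on the dynamics. Several questions remain.
\begin{enumerate}[\textbullet]
\item Appendix \ref{app} requires injective algebras and a tensor product splitting. The vacuum of a quantum field theory has the Markov property on null planes \cite{CTT}, and it is natural to ask whether \eqref{eq:markov} follows from the corresponding identity for modular operators alone.
\item When $\si$ is only close to a Markov chain, an approximate form of \eqref{eq:markov} would give a route to Beckner inequalities for interacting spin systems.
\item At $p=1$, every monotone kernel is a superposition of the kernels $k_1(x,\lad y)$ and their limits \cite{Petz,LesR}. We do not know all the kernels that satisfy \eqref{eq:block} for $1<p<2$.
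\end{enumerate}

\appendix
\section{Injective von Neumann algebras}\label{app}

The quantity $Q_p$ is defined, with values in $[1,\infty]$, for normal states on any von Neumann algebra \cite{BST,Jen}. We need three known facts.
\begin{enumerate}[(a)]
\item $Q_p$ decreases when both states are composed with a normal unital completely positive (ucp) map \cite{BST,Jen}.
\item $Q_p$ is jointly lower semicontinuous in the norm of the predual \cite{Jen}.
\item If $\mc M$ is injective, there are nets of normal ucp maps $\delta:\mc M\to M_n(\C)$ and $\gamma:M_n(\C)\to\mc M$ such that $\theta=\gamma\delta$ satisfies $\norm{\varphi\circ\theta-\varphi}\to0$ for all $\varphi\in\mc M_*$ \cite[Chapter XV]{Tak}.
\end{enumerate}
In (c), we may mix $\gamma$ with a vanishing multiple of $\frac1n\tr(\cdot)\mi$, so that $\varphi\circ\gamma$ is faithful for every state $\varphi$. The convergence in (c) passes to tensor products of such maps, since elementary tensors span a dense subspace of the predual.

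Let $\si_i$ be normal states on $\mc M_i$, and let $\rho$ be a normal state on $\mc M_1\bar\otimes\mc M_2$. For normal ucp maps $\alpha_i$ into $\mc M_i$, we write
\[
Q[\alpha_1,\alpha_2]:=Q_p\big(\rho\circ(\alpha_1\otimes\alpha_2)\,\|\,(\si_1\circ\alpha_1)\otimes(\si_2\circ\alpha_2)\big)\,.
\]

\begin{theorem}
Let $1<p\le2$, and let $\Lambda_i:\mc N_i\to\mc M_i$ be normal ucp maps between injective von Neumann algebras. Then
\[
Q[\id,\id]+Q[\Lambda_1,\Lambda_2]\ge Q[\Lambda_1,\id]+Q[\id,\Lambda_2]\,.
\]
\end{theorem}

\begin{proof}
Suppose first that $\mc N_i$ are matrix algebras and that $\si_i\circ\Lambda_i$ are faithful. Take $\gamma_i,\delta_i,\theta_i$ for $\mc M_i$ as in (c). Theorem \ref{thm:main}, applied to the channels dual to $\delta_i\Lambda_i$, gives
\[
Q[\gamma_1,\gamma_2]+Q[\theta_1\Lambda_1,\theta_2\Lambda_2]\ge Q[\theta_1\Lambda_1,\gamma_2]+Q[\gamma_1,\theta_2\Lambda_2]\,.
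\]
The first term is at most $Q[\id,\id]$ by (a). The second converges to $Q[\Lambda_1,\Lambda_2]$ by continuity in finite dimensions. The third is at least $Q[\theta_1\Lambda_1,\theta_2]$ by (a), so its lower limit is at least $Q[\Lambda_1,\id]$ by (b). The fourth is treated in the same way.

In general, take $\gamma_i',\delta_i',\theta_i'$ for $\mc N_i$ as in (c), and apply the first case to $\Lambda_i\gamma_i'$. By (a),
\[
Q[\id,\id]+Q[\Lambda_1,\Lambda_2]\ge Q[\Lambda_1\gamma_1',\id]+Q[\id,\Lambda_2\gamma_2']\ge Q[\Lambda_1\theta_1',\id]+Q[\id,\Lambda_2\theta_2']\,,
\]
and (b) completes the proof.
\end{proof}

\end{document}
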